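\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tZ}{\widetilde{\mathbb Z}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\title{A short proof of the critical one-arm estimates\\
for metric-graph loop soups in dimensions \(d\ge3\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
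We give a short proof that the one-arm probability of the critical loop soup
on \(\tZ^d\) has order \(r^{-(d-2)/2}\) for \(d=3,4,5\), order
\(r^{-2}(\log r)^{1/2}\) for \(d=6\), and order \(r^{-2}\) for \(d>6\).
The six-dimensional case is a recent theorem of Gao~\cite{Gao26}.
In every dimension, both bounds follow from one estimate on the time a random
walk takes to hit the clusters of a sparse random set of vertices.
That estimate comes from cutting the walk in half and computing a Gaussian
fourth moment. We also recover Gao's count of macroscopic clusters in
dimension six.
\end{abstract}

\tableofcontents

\section{Introduction}

Critical exponents of lattice models are expected to stop depending on the
dimension above a threshold, and logarithmic factors should appear at the
threshold itself. One percolation model in which all of this can be proved is
the Brownian loop soup of intensity \(\frac12\) on the metric graph \(\tZ^d\),
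\(d\ge3\). Lupu~\cite{Lup16} identified its clusters with the sign clusters of
the Gaussian free field (GFF) and computed its two-point function.

This paper concerns the probability \(\theta_d(r)\) that the cluster of the
origin reaches distance \(r\). Polynomial bounds were obtained by Ding and
Wirth~\cite{DW20}, and Werner~\cite{Wer21} conjectured how the behavior changes
with \(d\). Cai and Ding~\cite{CD24,CD25} found the order of \(\theta_d(r)\)
for all \(d\ne6\), and Drewitz, Pr\'evost and Rodriguez~\cite{DPR24} did so
independently for \(d=3\).

Gao~\cite{Gao26} recently settled the case \(d=6\) and reproved the others.
That proof removes the large loops and compares the remaining soup with a
killed one through the relative entropy of an exploration. The entropy is
estimated separately below, at and above dimension six. For \(d=6\), both
bounds also need a non-intersection estimate for two walks in a loop soup,
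proved with the BFS--Dynkin isomorphism, a second moment bound on the number of
common clusters, and a multiscale induction. Independently, Rodriguez, Shi and
Zhang~\cite{RSZ26} gave an entropy proof for \(d>6\), valid on general graphs,
which yields the upper bound \(r^{-2}\log r\) for \(d=6\). They have announced
the sharp six-dimensional estimate as well.

The results below are therefore known, and our contribution is the proof.
It involves no entropy, loop-measure computation or non-intersection estimate,
and it is the same in all dimensions. Apart from standard random walk
estimates, it uses only the FKG inequality and the basic properties of the
model listed in Lemma~\ref{lem:inputs}.

\paragraph{Notation.}
In \(\tZ^d\), every edge of \(\Z^d\) is an interval of length \(d\).
We write \(|z|\) for the \(\ell^\infty\)-norm, with coordinates interpolated
along edges, and measure diameters in this norm. Put
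\(B_r=\{x\in\Z^d:|x|\le r\}\) and, for integer \(r\),
\(\partial B_r=\{x\in\Z^d:|x|=r\}\). For \(A\subset\Z^d\), let \(|A|\) be its
cardinality and \(A^+\) the union of \(A\) and its neighbors. Complements are
taken in \(\tZ^d\), and \(\langle f,g\rangle=\sum_xf(x)g(x)\).
Unless stated otherwise, the constants \(c,C\) and those implicit in
\(\lesssim,\gtrsim,\asymp\) depend only on \(d\).

\subsection{Main results}

Let \(\mathcal L\) be the loop soup of intensity \(\frac12\) on \(\tZ^d\).
Write \(x\lr y\) if \(x\) and \(y\) lie in the same cluster, and \(\cC(x)\) for
the set of vertices in the cluster of \(x\). Define
\[
 \theta_d(r)=\P\bigl(0\lr\{z\in\tZ^d:|z|=r\}\bigr),
 \qquad
 \nabla(t)=1+\int_0^t(1+u)^{2-d/2}\,du .
\]
The quantity \(\nabla(r^2)\) has the order of the triangle diagram in \(B_r\),
namely \(r^{6-d}\), \(\log(1+r)\) or \(1\) according as \(d<6\), \(d=6\) or
\(d>6\).

\begin{theorem}\label{thm:main}
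For every \(d\ge3\) and \(r\ge1\),
\[
 \theta_d(r)\asymp\frac{\sqrt{\nabla(r^2)}}{r^2}\asymp
 \begin{cases}
  r^{-(d-2)/2},&d=3,4,5,\\
  r^{-2}(\log(1+r))^{1/2},&d=6,\\
  r^{-2},&d>6.
 \end{cases}
\]
\end{theorem}

This is \cite[Theorem~1.1]{Gao26}. Our estimates also give
\cite[Theorem~1.2]{Gao26}, which we state next. Let \(\cC^r(x)\) be the set of
vertices in the cluster of \(x\) formed by the loops contained in
\(\{|z|<r\}\). Using the closed box makes no difference below, because a loop
visiting \(\partial B_r\) almost surely leaves it.

\begin{theorem}\label{thm:count}
Let \(d=6\) and \(v_r=r^4(\log r)^{-1/2}\). There are constants
\(0<a_1<1<a_2\) such that, for all large integers \(r\), the number \(N_r\) of
distinct clusters \(\cC^r(x)\) with diameter at least \(r/8\) and cardinality
in \([a_1v_r,a_2v_r]\) satisfies
\[
 \P(c\log r\le N_r\le C\log r)\ge1-\frac{C}{\log r}.
\]
\end{theorem}

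\subsection{Proof strategy}

Let \(\phi\) be the GFF coupled with \(\mathcal L\). Mark each vertex
independently with probability \(\eps\), and let \(K\) be the closure of the
union of the clusters containing a mark. We study
\[
 m=\E[|\phi_0|;0\in K],\qquad
 q(t)=\P(\text{an independent walk hits \(K\cap\Z^d\) by time \(t\)}).
\]

\medskip\noindent\textbf{The doubling inequality.}
Let \(Q_t\) be the same hitting probability conditioned on \(K\). Seen from its
midpoint, a walk of duration \(2t\) consists of two independent walks. Since
\(K\) is stationary, \(q(2t)=2q(t)-\E Q_t^2\). The Markov property of the GFF
relates \(\E Q_t\) and \(\E Q_t^2\) to the second and fourth moments of a linear
functional of \(\phi\one_K\), whose first absolute moment is controlled by
\(m\). H\"older's inequality then bounds \(\E Q_t^2\) from below. In terms of
\(y(t)=(mt/q(t))^2\), the outcome is
\[
 y(2t)\ge y(t)+c\,t^{3-d/2}.
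\]
Summing over dyadic times gives \(q(t)\lesssim mt/\sqrt{\nabla(t)}\) for
\(t\ge1\). For \(d=6\) every scale adds a constant, which explains both the
logarithm and its exponent.

\medskip\noindent\textbf{The one-arm bounds.}
If the walk is slow to hit \(K\), then the Green function outside \(K\) has a
large sum, and the origin is likely to be connected to exactly one mark.
Nearby marks cannot account for this probability, so \(\theta_d(r)\) is bounded
from below.

The same estimate on \(q\) controls the correlations of \(|\phi|\one_K\).
Chebyshev's inequality then shows that the walk does hit \(K\) once
\(mt\gg\sqrt{\nabla(t)}\). In that case a long arm avoiding \(K\) is unlikely,
and the upper bound follows.

\medskip\noindent\textbf{Relation to earlier arguments.}
The marks are the classical ghost field; see~\cite{AB87}. The weight
\(|\phi_0|\), the subharmonicity in Lemma~\ref{lem:screen}, and the idea that
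other clusters obstruct an arm by absorbing a random walk come from Cai and
Ding~\cite{CD24}. Our final contraction has the same form as those
in~\cite{Gao26,RSZ26}, where a mass plays the role of \(K\); see
also~\cite{KN11}. The variables \(\xi\) and \(T\) in Section~\ref{sec:hit} are
the terminal value and quadratic variation of an exploration martingale of the
kind used in~\cite{LW18,DW20}. Our fourth moment bound is the corresponding
Burkholder inequality, which we verify directly. Halving a path is a standard
device in the study of its range~\cite{LG86}. The mechanism by which a small
loss at each scale produces a logarithmic correction appears, in other forms,
in~\cite{Hut22} and \cite[Section~5]{Gao26}.

\medskip\noindent\textbf{Organization.}
After the preliminaries of Section~\ref{sec:prelim}, we deduce
Theorem~\ref{thm:main} from the estimate on \(q\) in Section~\ref{sec:arm}, and
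prove that estimate in Section~\ref{sec:hit}. Section~\ref{sec:count} is needed
only for Theorem~\ref{thm:count}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random walk and capacity estimates}

Under \(P_x\), let \(X\) be the rate-one simple random walk from \(x\). Denote
its generator by \(\Delta\), its transition kernel by \(p_t\), its Green
function by \(G\), and its entrance time in \(A\) by \(H_A\).
We use the following standard facts; see~\cite{LL10}. First,
\begin{gather}
 p_t(x,y)\lesssim(1+t)^{-d/2},\qquad
 p_t(x,y)\gtrsim t^{-d/2}\quad\text{if }t\ge\tfrac12,\ |x-y|\le10\sqrt t,
 \label{eq:heat}\\
 G(x,y)\asymp(1+|x-y|)^{2-d},\qquad
 \sup_x\sum_{y\in B_r}G(x,y)\lesssim r^2\quad(r\ge1).\label{eq:green}
\end{gather}
Second, a finite set \(A\subset\Z^d\) carries an equilibrium measure \(e_A\),
of total mass \(\cp(A)\), such that
\begin{equation}\label{eq:lastexit}
 P_x(H_A<\infty)=Ge_A(x).
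\end{equation}
Capacity is monotone and subadditive, so \(\cp(A^+)\le(2d+1)\cp(A)\).

We need a finite-time form of~\eqref{eq:lastexit}. The argument is classical,
and its second half also appears in \cite[Lemma~4.5]{Gao26}.

\begin{lemma}\label{lem:cap}
If \(s\ge1\), \(t=s^2\) and \(A\subset B_{3s}\), then
\[
 P_0(H_A\le t)\gtrsim s^{2-d}\cp(A),\qquad
 \sum_xP_x(H_A\le t)\lesssim s^2\cp(A).
\]
\end{lemma}

\begin{proof}
Put \(g_t=\int_0^tp_u\,du\), so that \(g_te_A(x)=E_x\int_0^te_A(X_u)\,du\).
By~\eqref{eq:heat} and~\eqref{eq:green}, \(g_t\gtrsim G\) on
\(B_{3s}\times B_{3s}\). Hence \(c\le g_te_A\le1\) on \(A\),
by~\eqref{eq:lastexit}. The strong Markov property at \(H_A\) now gives
\[
 g_te_A(x)\le P_x(H_A\le t)\lesssim g_{2t}e_A(x).
\]
At \(x=0\), the left side is at least \(cs^{2-d}\cp(A)\). The right side sums
to \(2t\cp(A)\).
\end{proof}

\subsection{Loop soup and Gaussian free field}

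Let \(Z\) be Brownian motion on \(\tZ^d\), whose trace on the vertices is
\(X\). We use the notation \(P_x\) and \(H_A\) for \(Z\) as well.
A \emph{domain} is an open set \(D\subset\tZ^d\) with locally finite boundary.
Let \(\mathcal L_D\) be the set of loops of \(\mathcal L\) contained in \(D\),
and write \(\lr_D\) for connection by these loops. Let \(G_D\) be the Green
function of \(Z\) killed on leaving \(D\), and \(\phi^D\) the continuous
centered Gaussian field with covariance \(G_D\). Both vanish outside \(D\), and
we omit \(D\) when \(D=\tZ^d\). The kernel \(G_D\) increases with \(D\), both
pointwise and as a quadratic form. For \(A\subset\Z^d\), the restriction of
\(G_{A^c}\) to the vertices is the Green function of \(X\) killed on \(A\).

The next lemma is quoted from \cite[Sections~2, 3 and~5]{Lup16}; see also
\cite[Section~2]{DW20} for part~(c).

\begin{lemma}\label{lem:inputs}
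Let \(D\) be a domain.
\begin{enumerate}
\item[(a)] One can couple \(\mathcal L_D\) and \(\phi^D\) so that
\(\frac12(\phi^D)^2\) is the occupation field of \(\mathcal L_D\) and the loop
clusters are the components of \(\{\phi^D\ne0\}\). Given \(\mathcal L_D\),
their signs are independent and uniform.
\item[(b)] All clusters are almost surely bounded, and for \(x,y\in D\),
\[
 \P(x\lr_Dy)=\frac2\pi\arcsin\frac{G_D(x,y)}{\sqrt{G_D(x,x)G_D(y,y)}}.
\]
\item[(c)] (Strong Markov property.) Let \(A\subset D\) be a finite set of
vertices. Let \(U\) be the closure of the union of \(A\) with either all
clusters meeting \(A\), or all negative clusters meeting \(A\). Given \(U\) and
\(\phi^D|_U\), the field on \(D\setminus U\) has the law of
\(\phi^{D\setminus U}\) plus the function
\(z\mapsto E_z[\phi^D(Z_{H_U});H_U<H_{D^c}]\).
\end{enumerate}
\end{lemma}

In particular, for vertices \(x,y\in D\),
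\begin{equation}\label{eq:two}
 G_D(x,y)\lesssim\P(x\lr_Dy)\le\P(x\lr y)\lesssim G(x,y).
\end{equation}
By (a), \(|\phi^D|\) is stochastically increasing in \(D\); we call this
\emph{domain monotonicity}. Also by (a), the FKG inequality for Poisson
processes \cite[Theorem~20.4]{LP18} shows that increasing functions of
\(|\phi|\) are positively correlated. Thus every increasing event
\(\mathcal A\) satisfies
\begin{equation}\label{eq:fkg}
 \P(\mathcal A)\lesssim\E[|\phi_0|;\mathcal A]
 \lesssim\E[|\phi_0\phi_x|;\mathcal A],\qquad x\in\Z^d.
\end{equation}

Distinct clusters, in contrast, obey a BK-type inequality. A \emph{cluster
functional at \(x\)} is a nonnegative increasing function of the field that
equals \(|\phi^D|\) on the cluster of \(x\) and zero elsewhere.

\begin{lemma}\label{lem:bk}
If \(\Phi,\Psi\) are cluster functionals at vertices \(x,y\in D\), then
\(\E[\Phi\Psi;x\not\lr_Dy]\le\E\Phi\,\E\Psi\).
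\end{lemma}

\begin{proof}
Condition on the closure \(U\) of the cluster of \(x\) and on \(\phi^D|_U\).
This determines \(\Phi\), and the field vanishes on the boundary of \(U\).
If \(y\notin U\), Lemma~\ref{lem:inputs}(c) shows that the conditional mean of
\(\Psi\) is its mean in the domain \(D\setminus U\). By domain monotonicity,
this is at most \(\E\Psi\).
\end{proof}

\subsection{A weighted one-arm estimate}

For integers \(r\ge1\), put \(w(r)=\E[|\phi_0|;0\lr\partial B_r]\).
By~\eqref{eq:fkg}, \(\theta_d(r)\lesssim w(r)\). The following lemma and its
proof are adapted from \cite[Lemma~3.5]{CD24}. Versions with killing are used
in~\cite{Gao26,RSZ26}.

\begin{lemma}\label{lem:screen}
For every domain \(D\ni0\) and integer \(r\ge1\),
\[
 \E[|\phi^D_0|;0\lr_D\partial B_{2r}]\le P_0(H_{\partial B_r}<H_{D^c})\,w(r).
\]
\end{lemma}

\begin{proof}
Let \(A=\partial B_{2r}\cap D\), and let \(U\) be the closure of the union of
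\(A\) and the negative clusters meeting it. Set
\[
 h(z)=E_z[\phi^D(Z_{H_U})\vee0;\ H_U<H_{D^c}].
\]
The field is nonnegative on the boundary of \(U\) and nonpositive on
\(U\setminus A\). For a vertex \(z\in D\setminus A\),
Lemma~\ref{lem:inputs}(c), the identity \(\E\phi^D_z=0\) and sign symmetry
therefore give
\begin{equation}\label{eq:hmean}
 \E h(z)=\E[\phi^D_z;z\notin U]=-\E[\phi^D_z;z\in U]
 =\tfrac12\E[|\phi^D_z|;z\lr_DA].
\end{equation}
Let \(\tau=H_{\partial B_r}\). A path from \(0\) that enters \(U\) before
\(\tau\) does so outside \(A\), and contributes nothing to \(h(0)\). Hence
\(h(0)\le E_0[h(Z_\tau);\tau<H_{D^c}]\). Take expectations and
apply~\eqref{eq:hmean} on both sides. It remains to note that
\(\E[|\phi^D_z|;z\lr_DA]\le w(r)\) for \(z\in\partial B_r\), by domain
monotonicity and translation invariance.
\end{proof}

\section{One-arm bounds in all dimensions}\label{sec:arm}

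\subsection{The marked clusters}\label{sec:marked}

Fix \(\eps\in(0,1)\); no constant below depends on it. Let
\(\mathcal G\subset\Z^d\) contain each vertex with probability \(\eps\),
independently of the other vertices and of the field. Let \(K\) be the closure
of the union of the clusters meeting \(\mathcal G\), and set
\[
 V=K\cap\Z^d,\qquad\psi=\phi\one_K,\qquad
 \rho=\P(0\in K),\qquad m=\E|\psi_0|.
\]
The law of \((K,\psi)\) is translation invariant. Applying~\eqref{eq:fkg} for
fixed \(\mathcal G\) gives \(\rho\lesssim m\).

An edge that meets \(K\) has an endpoint in \(V\). So the components of
\((V^+)^c\) that contain a vertex are disjoint from \(K\), and
\begin{equation}\label{eq:sandwich}
 G_{(V^+)^c}\le G_{K^c}\le G_{V^c}\qquad\text{on }\Z^d\times\Z^d,
\end{equation}
both pointwise and as quadratic forms.

\begin{lemma}\label{lem:marked}
Given \(\mathcal F=\sigma(\mathcal G,\psi)\), the field \(\phi-\psi\) has the
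law of \(\phi^{K^c}\). Moreover, for all vertices \(x,y\),
\begin{gather}
 \E[\psi_x\psi_y]=\E[|\psi_x\psi_y|;x\lr y]=G(x,y)-\E G_{K^c}(x,y),
 \label{eq:cov}\\
 \E|\psi_x\psi_y|-m^2\le\E[\psi_x\psi_y].\label{eq:abscov}
\end{gather}
\end{lemma}

\begin{proof}
Define \(K_n,\psi_n\) using only the marks in \(B_n\), and let
\(\mathcal F_n=\sigma(\mathcal G,\psi_n)\). Since \(\phi\) vanishes on the
boundary of \(K_n\), Lemma~\ref{lem:inputs}(c) gives, for every finitely
supported \(f\) on \(\tZ^d\),
\[
 \E[e^{i\langle f,\phi-\psi_n\rangle}\mid\mathcal F_n]
 =\exp\bigl(-\tfrac12\langle f,G_{K_n^c}f\rangle\bigr).
\]
On any bounded set, \(K_n\) equals \(K\) for large \(n\). Thus
\(\psi_n\to\psi\), \(G_{K_n^c}\downarrow G_{K^c}\) and
\(\mathcal F_n\uparrow\mathcal F\), and the first claim follows by martingale
convergence. It implies \(G(x,y)=\E[\psi_x\psi_y]+\E G_{K^c}(x,y)\).
The other equality in~\eqref{eq:cov} follows by averaging over the signs of the
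clusters, on which \(K\) does not depend.

For~\eqref{eq:abscov}, consider the cluster functional
\begin{equation}\label{eq:Phi}
 \Phi_x=|\phi_x|\bigl(1-(1-\eps)^{|\cC(x)|}\bigr),\qquad\E\Phi_x=m.
\end{equation}
Distinct clusters are marked independently, so Lemma~\ref{lem:bk} gives
\[
 \E[|\psi_x\psi_y|;x\not\lr y]=\E[\Phi_x\Phi_y;x\not\lr y]\le m^2.
\]
Adding the first equality in~\eqref{eq:cov} finishes the proof.
\end{proof}

From now on, \(\P\) also governs a walk \(X\) from the origin, independent of
everything else. Define
\[
 Q_t=P_0(H_V\le t),\qquad q(t)=\E Q_t=\P(H_V\le t).
\]
Since \(V^+\) is a union of \(2d+1\) translates of \(V\),
\begin{equation}\label{eq:plus}
 \P(H_{V^+}\le t)\le(2d+1)q(t).
\end{equation}
The following is our main estimate. Its proof is given in
Section~\ref{sec:hit}.

\begin{proposition}\label{prop:hit}
For every \(t\ge0\), we have \(q(t)\lesssim m(1+t)\nabla(t)^{-1/2}\).
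\end{proposition}

We first use it to bound the correlations of \(\psi\) along the walk.

\begin{lemma}\label{lem:corr}
For every \(u\ge0\),
\begin{equation}\label{eq:corr}
 \E[\psi_0\psi_{X_u}]\lesssim m\,\frac{(1+u)^{2-d/2}}{\sqrt{\nabla(u)}}
 =2m\,\frac{d}{du}\sqrt{\nabla(u)}.
\end{equation}
Consequently, \(m\asymp\rho\).
\end{lemma}

\begin{proof}
By~\eqref{eq:cov} and~\eqref{eq:sandwich},
\(\E[\psi_0\psi_x]\le\int_0^\infty\P(X_t=x,H_{V^+}\le t)\,dt\).
Multiplying by \(p_u(x,0)\) and summing over \(x\) gives
\[
 \E[\psi_0\psi_{X_u}]\le\int_u^\infty\P(X_t=0,H_{V^+}\le t)\,dt.
\]
On the event in the integrand, the walk visits \(V^+\) during \([0,t/2]\) or
during \([t/2,t]\). The two cases are equally likely by time reversal.
By the Markov property at \(t/2\), \eqref{eq:heat} and~\eqref{eq:plus}, the
integrand is therefore at most \(C(1+t)^{-d/2}q(t)\).
Proposition~\ref{prop:hit} now yields
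\[
 \E[\psi_0\psi_{X_u}]\lesssim m\int_u^\infty(1+t)^{1-d/2}\nabla(t)^{-1/2}\,dt.
\]
To obtain~\eqref{eq:corr}, use \(\nabla(t)\ge\nabla(u)\) if \(d\ge5\), and
\(\nabla(t)\asymp(1+t)^{3-d/2}\) if \(d=3,4\).

Finally, Cauchy--Schwarz and the case \(u=0\) give
\(m^2\le\rho\,\E\psi_0^2\lesssim\rho m\). We already know that
\(\rho\lesssim m\).
\end{proof}

\subsection{The one-arm lower bound}

If \(0\in K\), then the cluster of the origin either reaches distance \(r\) or
contains a mark in \(B_r\). By~\eqref{eq:two} and~\eqref{eq:green},
\begin{equation}\label{eq:rho-up}
 \rho\le\theta_d(r)+C\eps r^2,\qquad r\ge1.
\end{equation}
So it is enough to bound \(\rho\) from below.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Considering the event that \(\cC(0)\) contains exactly one mark, we get
\[
 \rho\ge\eps\,\E\bigl[|\cC(0)|(1-\eps)^{|\cC(0)|}\bigr]
 =\eps\sum_x\P(0\lr x,\ 0\notin K).
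\]
Condition on \(\mathcal F\) and apply Lemma~\ref{lem:marked}, \eqref{eq:two},
\eqref{eq:sandwich} and~\eqref{eq:plus}. For every \(t\ge1\), this gives
\[
 \rho\gtrsim\eps\,\E\sum_xG_{K^c}(0,x)\ge\eps\,\E H_{V^+}
 \ge\eps t\bigl(1-(2d+1)q(t)\bigr).
\]
If \((2d+1)q(t)\le\frac12\), then \(\rho\gtrsim\eps t\). Otherwise,
Lemma~\ref{lem:corr} and Proposition~\ref{prop:hit} give
\(\rho\asymp m\gtrsim\sqrt{\nabla(t)}/t\).

Take \(t=Lr^2\) and \(\eps=\sqrt{\nabla(t)}/t^2\), which is less than one for
large \(L\). In both cases \(\rho\ge c\eps t\), with \(c\) independent of
\(L\). By~\eqref{eq:rho-up}, \(\theta_d(r)\ge(cL-C)\eps r^2\).
Fixing \(L\) large, we conclude that
\(\theta_d(r)\gtrsim r^{-2}\sqrt{\nabla(r^2)}\).
\end{proof}

\subsection{The one-arm upper bound}

Lemma~\ref{lem:corr} provides a converse to Proposition~\ref{prop:hit}.

\begin{lemma}\label{lem:avoid}
There is \(C_0=C_0(d)\) such that \(1-q(t)\le C_0\sqrt{\nabla(t)}/(mt)\) for
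all \(t>0\).
\end{lemma}

\begin{proof}
The variable \(W=\int_0^t|\psi_{X_u}|\,du\) has mean \(mt\) and vanishes if
\(H_V>t\). By stationarity, \eqref{eq:abscov} and~\eqref{eq:corr},
\[
 \Var W=2\int_0^t(t-u)\bigl(\E|\psi_0\psi_{X_u}|-m^2\bigr)\,du
 \lesssim mt\sqrt{\nabla(t)}.
\]
Now use Chebyshev's inequality, \(\P(W=0)\le\Var W/(mt)^2\).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let \(r\ge1\) be an integer. The event \(\{0\in K\}\) contributes at most \(m\)
to \(w(2r)\). On its complement, condition on \(\mathcal F\) and apply
Lemma~\ref{lem:screen} with \(D=K^c\). Since \(V\subset K\), we obtain
\[
 w(2r)\le m+\P(H_{\partial B_r}<H_V)\,w(r).
\]
Take \(t=r^2/16\). By Doob's inequality, \(X\) reaches \(\partial B_r\) by time
\(t\) with probability at most \(t/r^2=\frac1{16}\). Together with
Lemma~\ref{lem:avoid}, this gives
\[
 w(2r)\le m+\Bigl(\frac1{16}+\frac{16C_0\sqrt{\nabla(r^2)}}{mr^2}\Bigr)w(r).
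\]
As \(\cC(0)\) is finite, \eqref{eq:Phi} shows that \(m\) is continuous in
\(\eps\) and takes every value in \((0,\E|\phi_0|)\). For large \(r\), we may
thus choose \(\eps\) so that \(m=256C_0r^{-2}\sqrt{\nabla(r^2)}\).
The bracket then equals \(\frac18\). Since \(\nabla\) is increasing, the ratio
\(\alpha(r)=r^2w(r)/\sqrt{\nabla(r^2)}\) satisfies
\[
 \alpha(2r)\le1024\,C_0+\tfrac12\alpha(r)
\]
for all large \(r\). Hence \(\alpha\) is bounded along the powers of two.
The claim follows for all \(r\ge1\), because \(\theta_d\lesssim w\) and
\(\theta_d\) is nonincreasing.
\end{proof}

\section{Hitting probability of the marked clusters}\label{sec:hit}

We now prove Proposition~\ref{prop:hit}, using only the material that precedes
its statement.

\subsection{A fourth moment estimate}

\begin{lemma}\label{lem:fourth}
For every \(t\ge1\), we have \(q(t)^3\lesssim m^2\,t^{d/2-1}\,\E Q_t^2\).
\end{lemma}

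\begin{proof}
Put \(s=\sqrt t\). Fix a smooth function \(\chi:\mathbb R^d\to[0,1]\) equal to
one on \([-1,1]^d\) and zero outside \((-2,2)^d\). On \(\Z^d\), set
\(F(x)=\chi(x/s)\) and \(f=-\Delta F\). Then \(Gf=F\) and
\(|f|\lesssim s^{-2}\one_{B_{3s}}\). For a closed set \(A\), write
\(T(A)=\langle f,(G-G_{A^c})f\rangle\), which increases with \(A\). Define
\[
 \xi=\langle f,\psi\rangle,\qquad T=T(K)\ge0.
\]

\medskip\noindent\textbf{Step 1: Gaussian moments.}
The variable \(Y=\langle f,\phi\rangle\) is centered Gaussian with variance
\(\sigma^2=\langle f,Gf\rangle\). By Lemma~\ref{lem:marked}, given
\(\mathcal F\) it is Gaussian with mean \(\xi\) and variance \(\sigma^2-T\).
Therefore
\[
 \E[Y^2-\sigma^2\mid\mathcal F]=\xi^2-T,\qquad
 \E[Y^4-6\sigma^2Y^2+3\sigma^4\mid\mathcal F]=\xi^4-6T\xi^2+3T^2.
\]
Both expressions have mean zero. The first gives \(\E\xi^2=\E T\). The second
gives \(\E\xi^4\le6\E[T\xi^2]\), and so \(\E\xi^4\le36\,\E T^2\) by
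Cauchy--Schwarz. Also, \(\E|\xi|\le m\sum_x|f(x)|\lesssim ms^{d-2}\).
By H\"older's inequality,
\begin{equation}\label{eq:holder}
 (\E T)^3=(\E\xi^2)^3\le(\E|\xi|)^2\,\E\xi^4\lesssim m^2s^{2(d-2)}\,\E T^2.
\end{equation}

\medskip\noindent\textbf{Step 2: Comparison with hitting probabilities.}
We claim that
\begin{equation}\label{eq:TQ}
 T\lesssim s^{d-2}Q_t,\qquad\E T\gtrsim s^{d-2}q(t).
\end{equation}
Inserting these bounds in~\eqref{eq:holder} proves the lemma.
For \(A\subset\Z^d\), the strong Markov property of the walk and the identity
\(Gf=F\) give
\begin{equation}\label{eq:TA}
 T(A)=\sum_xf(x)\,E_x[F(X_{H_A});H_A<\infty].
\end{equation}

For the first bound, let \(A'=V^+\cap B_{2s}\subset(V\cap B_{3s})^+\).
Since \(0\le F\le\one_{B_{2s}}\), it follows from~\eqref{eq:sandwich},
\eqref{eq:TA}, \eqref{eq:lastexit} and~\eqref{eq:green} that
\[
 T\le T(V^+)\le\langle|f|,Ge_{A'}\rangle=\langle G|f|,e_{A'}\rangle
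 \lesssim\cp(A')\lesssim\cp(V\cap B_{3s}).
\]
By Lemma~\ref{lem:cap}, the last quantity is at most \(Cs^{d-2}Q_t\).

For the second bound, let \(A=V\cap B_s\). Since \(F=1\) on \(A\),
\[
 T\ge T(A)=\langle f,Ge_A\rangle=\langle F,e_A\rangle=\cp(A).
\]
A walk that hits \(V\) by time \(t\) hits \(V\cap(z+B_s)\) by that time for at
least \(|B_s|\) values of \(z\). By stationarity and Lemma~\ref{lem:cap},
\[
 |B_s|\,q(t)\le\sum_z\E P_0(H_{V\cap(z+B_s)}\le t)
 =\E\sum_zP_{-z}(H_A\le t)\lesssim s^2\,\E\cp(A)\le s^2\,\E T.
\]
This establishes~\eqref{eq:TQ}.
\end{proof}

\subsection{The doubling inequality}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
The set \(V\) is stationary and independent of \(X\). So the probability that
\(X[0,2t]\) avoids \(V\) is unchanged if we translate this range by \(-X_t\).
The translated range is the union of the ranges of two independent walks of
duration \(t\) from the origin. Hence \(1-q(2t)=\E(1-Q_t)^2\), that is,
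\[
 q(2t)=2q(t)(1-\eta),\qquad\eta=\frac{\E Q_t^2}{2q(t)}\in[0,\tfrac12].
\]
Set \(y(t)=(mt/q(t))^2\). For \(t\ge1\), Lemma~\ref{lem:fourth} gives
\begin{equation}\label{eq:doubling}
 y(2t)=\frac{y(t)}{(1-\eta)^2}\ge y(t)(1+2\eta)
 =y(t)+\frac{m^2t^2\,\E Q_t^2}{q(t)^3}\ge y(t)+c\,t^{3-d/2}.
\end{equation}
The expected number of vertices visited by time one is at most two, so
\(q(1)\le2\rho\lesssim m\) and \(y(1)\gtrsim1\). Summing~\eqref{eq:doubling},
we get
\[
 y(2^k)\gtrsim1+\sum_{j=0}^{k-1}2^{j(3-d/2)}\asymp\nabla(2^k),\qquad k\ge0.
\]
Given \(t\ge0\), take the least \(k\ge0\) with \(2^k\ge t\). Then
\[
 q(t)\le q(2^k)\lesssim m2^k\nabla(2^k)^{-1/2}\lesssim m(1+t)\nabla(t)^{-1/2}.
\]
This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Macroscopic clusters in dimension six}\label{sec:count}

As in \cite[Section~6]{Gao26}, we count vertices rather than clusters and bound
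the variance by a BK-type inequality. Lemma~\ref{lem:corr} takes the place of
the capacity and three-point estimates used there.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let \(D=\{|z|<r\}\), and let \(S\) be the total number of vertices in the
clusters counted by \(N_r\). Then \(a_1v_rN_r\le S\le a_2v_rN_r\).
By Chebyshev's inequality, it suffices to find \(a_1,a_2\) for which
\[
 \Var S\lesssim r^8,\qquad\E S\asymp r^8/v_r=v_r\log r.
\]

\medskip\noindent\textbf{Step 1: The variance.}
Among the vertices \(x\in D\) with \(\diam\cC^r(x)\ge r/8\), let \(S_1\) count
those with \(|\cC^r(x)|\ge a_1v_r\), and \(S_2\) those with
\(|\cC^r(x)|>a_2v_r\). Then \(S=S_1-S_2\), and each \(S_i\) is a sum of
\(\{0,1\}\)-valued cluster functionals. By Lemma~\ref{lem:bk},
\eqref{eq:two} and~\eqref{eq:green},
\(\Var S_i\le\sum_{x,y\in B_r}\P(x\lr y)\lesssim r^8\).

\medskip\noindent\textbf{Step 2: The mean.}
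Theorem~\ref{thm:main} says that \(\theta_6(r)\asymp r^2/v_r\). Hence
\(\E S\le|B_r|\theta_6(r/16)\lesssim r^8/v_r\).
For the lower bound, fix \(x\in B_{r/2}\), and let \(J\) be the number of
\(y\in\cC^r(x)\) with \(r/8\le|y-x|\le r/4\). In this annulus we have the
standard bound \(G_D(x,y)\gtrsim r^{-4}\). So \(\E J\gtrsim r^2\)
by~\eqref{eq:two}. Small clusters contribute
\[
 \E[J;|\cC^r(x)|<a_1v_r]\le a_1v_r\,\theta_6(r/8)\lesssim a_1r^2.
\]
For large clusters, take \(\eps=(a_2v_r)^{-1}\). A cluster with more than
\(a_2v_r\) vertices is then marked with probability at least \(\frac12\).
Using \(\cC^r(x)\subset\cC(x)\) and translation invariance, followed
by~\eqref{eq:fkg}, \eqref{eq:cov}, \eqref{eq:heat} and~\eqref{eq:corr}, we get
\[
 \begin{aligned}
 \E[J;|\cC^r(x)|>a_2v_r]
 &\le2\sum_{y\in B_r}\P(0\lr y,\ 0\in K)\\
 &\lesssim\sum_{y\in B_r}\E[\psi_0\psi_y]
 \lesssim r^6\,\E[\psi_0\psi_{X_{r^2}}]\lesssim mv_r.
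 \end{aligned}
\]
For \(r\ge a_2\), the bound~\eqref{eq:rho-up} at radius \(a_2^{1/4}r\) gives
\(mv_r\asymp\rho v_r\lesssim a_2^{-1/2}r^2\).
None of these constants depends on \(a_1\) or \(a_2\). Since \(J>0\) forces
\(\diam\cC^r(x)\ge r/8\), taking \(a_1\) small and \(a_2\) large yields
\[
 a_2v_r\,\P\bigl(\cC^r(x)\text{ is counted by }N_r\bigr)
 \ge\E[J;a_1v_r\le|\cC^r(x)|\le a_2v_r]\gtrsim r^2.
\]
Summing over \(x\in B_{r/2}\) gives \(\E S\gtrsim r^8/v_r\).
\end{proof}

\end{document}
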